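\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf The Crewther inequality: a non-perturbative lower bound\\
on the Adler function from the axial anomaly in planar QCD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\noindent
We show that in the planar limit of massless QCD the axial anomaly bounds the
Adler function by itself, without perturbation theory or conformal symmetry.
At every Euclidean momentum the $V+A$ Adler function exceeds $0.616$ of its
parton-model value. At a fixed point the bound becomes sharp and completes the
Crewther relation to $1/D=C_{Bjp}\le C_{Bju}\le 1$. The derivation assumes the
null-plane current algebra and, away from the fixed point, unsubtracted
dispersion relations for the current form factors.

\section{Introduction}

A quantity that is not renormalized can carry information from the free theory
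into the interacting one. The axial anomaly is the best known example. Together
with conformal symmetry it gives the Crewther relation \cite{Crew}, which makes
the coefficient $C_{Bjp}$ of the polarized Bjorken sum rule the inverse of the
non-singlet Adler function $D$. For a running coupling $a_s=\alpha_s/\pi$ it
turns into
\begin{equation}
C_{Bjp}(a_s)\,D(a_s)=1+\frac{\beta(a_s)}{a_s}\,r(a_s)~.
\label{cbk}
\end{equation}
This form was found at order $a_s^3$ in Ref.\cite{BK} and proposed for all
orders in Refs.\cite{BK,GK,Kat}. It was derived in Ref.\cite{proof} and checked
at order $a_s^4$ in Ref.\cite{BCK}.

Equation (\ref{cbk}) has two limitations. It concerns only the product of the
two quantities. It also contains a series $r(a_s)$ that has to be calculated
order by order, so it says nothing at strong coupling unless $\beta$ vanishes.

The available non-perturbative results go part of the way. Anomaly matching
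\cite{match} constrains the spectrum at zero mass only. An exact bound on the
$\pi^0\to\gamma\gamma$ vertex was discussed in connection with the Crewther
relation in Ref.\cite{West}. The large-$N_c$ bootstrap bounds the anomaly by
couplings of the chiral Lagrangian \cite{boot}, and has recently been extended
to the vector two-point function \cite{AKR}. Closest to our subject are the
numerical bounds of Ref.\cite{LMSS} for superconformal theories and of
Ref.\cite{abel} for abelian currents in conformal theories. They limit the
anomaly by the power $3/2$ of the current two-point coefficient. At large
$N_c$, where both quantities grow like $N_c$, they give only
$D\gtrsim N_c^{-1/3}$.

Here we show that in the planar limit
\begin{equation}
D(Q^2)\;\ge\;\frac{7119}{11554}\;>\;0.616
\qquad\mbox{for every }Q^2>0~,
\label{main}
\end{equation}
whether chiral symmetry is broken or not. At a fixed point, however strongly
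coupled, we obtain the sharp inequalities
\begin{equation}
0<\frac1D=C_{Bjp}\le C_{Bju}\le 1~,
\label{sharp}
\end{equation}
where $C_{Bju}$ is the coefficient of the unpolarized Bjorken sum rule. Neither
statement contains an undetermined term, and to our knowledge both are new. The
three assumptions behind them are stated in Sec.3.

\section{What does the anomaly tell us about the three-point function?}

Consider QCD with $n_f\ge3$ massless flavours and the left-handed currents
$J^\mu_{ab}=\bar q_a\gamma^\mu P_Lq_b$. We use the metric $(-+++)$, so that
$p^2=Q^2>0$ for spacelike momenta. Define
\begin{equation}
i\!\int\! d^4x\,e^{ipx}\langle0|TJ^\mu_{21}(x)J^\nu_{12}(0)|0\rangle
=\frac{N_c}{24\pi^2}\Pi^{\mu\nu}(p)~,\qquad
\Pi^{\mu\nu}=(p^\mu p^\nu-p^2g^{\mu\nu})\Pi(p^2)~,
\end{equation}
\begin{equation}
D(Q^2)=-Q^2\frac{d\Pi}{dQ^2}=Q^2\int\frac{\rho(s)\,ds}{(s+Q^2)^2}~.
\end{equation}
Thus $D$ is the average of the vector and axial non-singlet Adler functions,
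with the pion pole included if there is one. It equals 1 for free quarks, and
its perturbative series is the one in Eq.(\ref{cbk}).

Let $\Gamma(\epsilon_1,\epsilon_2,\epsilon_3)$ be the three-point function of
$J_{12}$, $J_{21}$ and the probe $J_{11}-J_{33}$, divided by $N_c/24\pi^2$. Its
legs have incoming momenta $p_i$ and polarizations $\epsilon_i$. A general
correlator of three non-singlet currents contains two flavour orderings, and our
choice of flavours selects one of them. Hence $\Gamma$ is invariant under cyclic
permutations of its legs. By $CP$, its parity-even part (the $f^{abc}$ term) is
totally antisymmetric and its parity-odd part (the $d^{abc}$ term) is totally
symmetric.

Write $[a,b,c,d]=\varepsilon_{\mu\nu\rho\sigma}a^\mu b^\nu c^\rho d^\sigma$.
With the anomaly shared equally among the legs, the Ward identity is
\begin{equation}
\Gamma(\epsilon_1,\epsilon_2,p_3)=
\epsilon_{1\mu}\epsilon_{2\nu}\big(\Pi^{\mu\nu}(p_1)-\Pi^{\mu\nu}(p_2)\big)
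+ik\,[\epsilon_1,\epsilon_2,p_1,p_2]~.
\label{ward}
\end{equation}
The Adler--Bardeen theorem \cite{AB} gives $k=1$ for a suitable sign convention
of $\varepsilon_{\mu\nu\rho\sigma}$. We keep the letter $k$ to show where the
anomaly enters.

We also need the correlator $\Gamma^R$ in which the probe is right-handed. It
has no divergence, and it vanishes unless chiral symmetry is broken. The
correlator $\Gamma^V=\Gamma+\Gamma^R$ with a vector probe therefore obeys
Eq.(\ref{ward}) as well. Unlike $\Gamma$, it has no Goldstone pole at $p_3=0$,
because vector flavour symmetry is unbroken \cite{VW}.

For general momenta Eq.(\ref{ward}) leaves several functions free. At the
symmetric point $p_1^2=p_2^2=p_3^2=Q^2$ it leaves only two numbers. Let us take
$Q$ as the unit of momentum and introduce
\begin{align}
V&=\sum_{cyc}(\epsilon_1\!\cdot\!\epsilon_2)\,\epsilon_3\!\cdot\!(p_1-p_2)~,
\qquad
W=\sum_{cyc}(\epsilon_1\!\cdot\! p_1)\,[\epsilon_2,\epsilon_3,p_2,p_3]~,
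\nonumber\\
H&=(\epsilon_1\!\cdot\! p_2)(\epsilon_2\!\cdot\! p_3)(\epsilon_3\!\cdot\! p_1)
-(\epsilon_1\!\cdot\! p_3)(\epsilon_2\!\cdot\! p_1)(\epsilon_3\!\cdot\! p_2)
+\tfrac12V~,
\nonumber\\
S&=\prod_{cyc}\epsilon_1\!\cdot\!(p_2-p_3)~.
\label{struct}
\end{align}
Substituting $\epsilon_3=p_3$ and $p_i\cdot p_j=-1/2$ for $i\ne j$, one finds
that $\Pi V+ikW$ solves Eq.(\ref{ward}), and that $H$ and $S$ are transverse.

The difference $\Gamma-\Pi V-ikW$ is transverse in every leg. Leg 1 has three
transverse polarizations: $L_1=p_2-p_3$ and two vectors orthogonal to the plane
of the momenta. The same holds for the other legs. Invariance under rotations of
the orthogonal plane then allows seven structures:
\begin{enumerate}
\item the product $S$ of the three factors $\epsilon_i\cdot L_i$;
\item three products of one $\epsilon_i\cdot L_i$ with the metric of the
orthogonal plane;
\item three parity-odd products, such as
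$(\epsilon_1\cdot L_1)[\epsilon_2,\epsilon_3,p_2,p_3]$.
\end{enumerate}
Cyclic symmetry leaves one combination of the second type, so $H$ and $S$ span
the parity-even part. The displayed structure of the third type changes sign
under $2\leftrightarrow3$. The parity-odd part must be symmetric, so this
structure and its cyclic images are absent. Therefore
\begin{equation}
\Gamma=\Pi\,V+ik\,W+2h\,H+\sigma S~,
\label{sym}
\end{equation}
where $h$ and $\sigma$ are unknown.

Equation (\ref{sym}) is exact for any $N_c$. Its even part is the familiar
decomposition of a three-vector vertex \cite{CG}. The elimination of the odd
transverse part is an argument of the type used for the non-renormalization
theorems of Ref.\cite{Vain}. What we shall exploit is that the anomaly and the
two-point function appear in one amplitude. A positivity condition on this
amplitude must relate them.

\section{Positivity of the flavour density in the planar limit}

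Let $n$ be a null vector. On the null plane $x^+=n\cdot x=0$ define
\begin{equation}
{\cal Q}_{ab}(f)=\int dx^-d^2b\;f(\vec b)\;n\cdot J_{ab}~,
\end{equation}
normalized so that ${\cal Q}_{ab}(1)$ is the flavour charge. Our first two
assumptions are the following.

\medskip\noindent
{\bf (A)} These operators annihilate the vacuum and satisfy the
Dashen--Gell-Mann algebra \cite{DG}
\begin{equation}
[{\cal Q}_{ab}(f),{\cal Q}_{cd}(g)]
=\delta_{bc}{\cal Q}_{ad}(fg)-\delta_{ad}{\cal Q}_{cb}(fg)~,
\label{alg}
\end{equation}
and so do their right-handed analogues.

\medskip\noindent
{\bf (B)} The limit $N_c\to\infty$ is taken with $n_f$ or $n_f/N_c$ fixed, and
correlators obey the usual planar counting rules \cite{planar}.

\medskip
Assumption (A) is the operator form of the Adler sum rule. It requires the
non-singlet Regge intercept to lie below 1. For conformal theories it is
discussed in Ref.\cite{CS}.

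Let $\psi$ be any state created from the vacuum by $J_{12}$. Equation
(\ref{alg}) gives
\begin{equation}
\langle\psi|{\cal Q}_{11}(|f|^2)-{\cal Q}_{33}(|f|^2)|\psi\rangle
=\|{\cal Q}_{31}(f)\psi\|^2-\|{\cal Q}_{13}(f^*)\psi\|^2~.
\label{comm}
\end{equation}
The left-hand side is of order $\|\psi\|^2\sim N_c$. The state
${\cal Q}_{13}\psi$ has the exotic flavour content $1\,1\,\bar2\,\bar3$, and we
now show that its squared norm has no term of order $N_c$ or higher.

The disconnected term contains $\|{\cal Q}_{13}|0\rangle\|^2=0$. In a connected
planar diagram all four currents lie on the boundary quark line. The flavours
force the two currents of the ket to alternate along this line with the two
currents of the bra. A cut separating the ket from the bra must then leave, on
one of its sides, two pieces that are not connected to each other. Each piece
creates a physical state from the vacuum, and one of them contains only
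${\cal Q}$. It vanishes by (A). All other diagrams are at most of order $N_c^0$.

The last term of Eq.(\ref{comm}) thus drops out, and
\begin{equation}
\langle\psi|{\cal Q}_{11}(|f|^2)-{\cal Q}_{33}(|f|^2)|\psi\rangle\ge0~.
\label{pos}
\end{equation}
The same argument applies to the right-handed charges. This is the standard
absence of exotic states at large $N_c$ \cite{planar}, combined with the old
idea of saturating the current algebra without such states \cite{CDO}. In parton
language, the state contains no antiquark of flavour 1, so its flavour density
is a number density.

To connect Eq.(\ref{pos}) with $\Gamma$, take $p_1=p$, $p_2=-p'$ and
$p_3=\Delta$, where
\begin{equation}
n\cdot p=n\cdot p'=1~,\qquad n\cdot\Delta=0~,\qquad p^2=p'^2=Q^2~.
\end{equation}
Then $\Delta^2=\vec\Delta^2$, where arrows denote the two transverse components.
We label the polarizations of a leg with momentum $p$ by
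$c=(\alpha,\vec\epsilon\,)$:
\begin{equation}
\epsilon=\alpha\,n+\epsilon_\perp~,\qquad
n\cdot\epsilon_\perp=p\cdot\epsilon_\perp=0~,
\end{equation}
where $\epsilon_\perp$ has transverse components $\vec\epsilon$. Define the
sesquilinear form
\begin{equation}
G(\vec\Delta)[c',c]=\tfrac12\Gamma(\epsilon,\epsilon'^*,n)~,
\end{equation}
and define $G^R$ and $G^V$ in the same way.

The probe carries no longitudinal momentum and annihilates the vacuum. Only one
ordering in $x^+$ therefore contributes to the sum over intermediate states,
which takes the impact-parameter form \cite{Soper}
\begin{equation}
G(\vec\Delta)[c',c]=\int d^2b\;e^{i\vec\Delta\cdot\vec b}\,
\langle c'|R\,N(\vec b)\,R|c\rangle
+\vec\epsilon\,'^*\!\cdot{\cal C}\,\vec\epsilon~,\qquad
R=\frac1{M^2+Q^2}~.
\label{rep}
\end{equation}
Here $M^2$ is the mass operator and $|c\rangle$ is the internal state created by
$\epsilon\cdot J_{12}$. The operator $N(\vec b)$ is the density of
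${\cal Q}_{11}-{\cal Q}_{33}$ at distance $\vec b$ from the centre of momentum.
By Eq.(\ref{pos}), $N(\vec b)\ge0$.

For transverse polarizations the norm of $R|c\rangle$ diverges logarithmically.
The sum is understood with a cutoff on $M^2$, and the $2\times2$ matrix
${\cal C}$ is the usual contact term that absorbs the divergence. Our last
assumption concerns this term.

\medskip\noindent
{\bf (C)} Equation (\ref{rep}) needs no other subtraction: ${\cal C}$ does not
depend on the momenta. The order parameter $G^R$ has the same representation,
with the right-handed density $N^R\ge0$ and no contact term.

\medskip
Any further subtraction would be a term that does not decrease with the
virtuality of one of the sources. Assumption (C) is thus the power fall-off of
current form factors expected from asymptotic freedom.

Now choose transverse vectors $\vec q_j$ and polarizations $c_j$ with
$\sum_j\vec\epsilon_j=0$, and put
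$\phi(\vec b)=\sum_je^{i\vec q_j\cdot\vec b}R|c_j\rangle$. Then
\begin{align}
F&\equiv\sum_jG^V(0)[c_j,c_j]+\sum_{i\ne j}G(\vec q_j-\vec q_i)[c_i,c_j]
\nonumber\\
&=\int d^2b\,\Big(\langle\phi(\vec b)|N(\vec b)|\phi(\vec b)\rangle
+\sum_j\langle c_j|R\,N^R(\vec b)\,R|c_j\rangle\Big)\;\ge\;0~.
\label{F}
\end{align}
The contact term cancels because $\sum_j\vec\epsilon_j=0$, so the inequality
survives the removal of the cutoff. We have put the vector probe in the diagonal
terms because the Ward identity fixes $G^V(0)$ even when chiral symmetry is
broken.

\section{The non-conformal generalization of the Crewther relation}

Place $\vec q_0,\vec q_1,\vec q_2$ at the vertices of an equilateral triangle of
side $Q$. Every term of Eq.(\ref{F}) is then either a forward amplitude or an
amplitude at the symmetric point. We again set $Q=1$. We write
$\vec a\wedge\vec b=a_1b_2-a_2b_1$ and orient the transverse plane so that
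$[n,p,a,b]=\vec a\wedge\vec b$.

The forward amplitude follows from the term of Eq.(\ref{ward}) linear in $p_3$:
\begin{equation}
G^V(0)[c',c]=D\,\alpha'^*\alpha+(\Pi-D)\,\vec\epsilon\,'^*\!\cdot\vec\epsilon
+\frac{ik}2\,\vec\epsilon\wedge\vec\epsilon\,'^*~.
\label{fwd}
\end{equation}

For the symmetric point put $e=\vec\epsilon\cdot\vec\Delta$ and
$e'=\vec\epsilon\,'^*\cdot\vec\Delta$. The contractions with $p_1,p_2,p_3$ are
\begin{equation}
\epsilon_1:\ (\alpha,\,-\alpha-e,\,e)~,\qquad
\epsilon_2:\ (\alpha'^*-e',\,-\alpha'^*,\,e')~,\qquad
\epsilon_3:\ (1,-1,0)~.
\end{equation}
In addition $\epsilon_1\cdot\epsilon_2=\vec\epsilon\,'^*\cdot\vec\epsilon$ and
$\epsilon_3\cdot\epsilon_{1,2}=0$. The structures (\ref{struct}) become
\begin{align}
V&=2\,\vec\epsilon\,'^*\!\cdot\vec\epsilon~,&
W&=-\alpha\,\vec\epsilon\,'^*\!\wedge\vec\Delta
-\alpha'^*\,\vec\epsilon\wedge\vec\Delta~,\nonumber\\
H&=\alpha'^*e-\alpha e'-2ee'+\vec\epsilon\,'^*\!\cdot\vec\epsilon~,&
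S&=2(\alpha+2e)(\alpha'^*-2e')~.
\end{align}
With $u=h+2\sigma$, Eq.(\ref{sym}) gives
\begin{align}
G(\vec\Delta)[c',c]={}&\sigma\,\alpha'^*\alpha
+u\,(\alpha'^*e-\alpha e'-2ee')
+(\Pi+u-2\sigma)\,\vec\epsilon\,'^*\!\cdot\vec\epsilon\nonumber\\
&-\frac{ik}2\big(\alpha\,\vec\epsilon\,'^*\!\wedge\vec\Delta
+\alpha'^*\,\vec\epsilon\wedge\vec\Delta\big)~.
\label{off}
\end{align}
The hermiticity of $N$ implies $G(\vec\Delta)^\dagger=G(-\vec\Delta)$, so
$\sigma$ and $u$ are real. Two choices of the $c_j$ will remove both of them.

\medskip
1. Take $c_j=(e^{2\pi ij/3},0)$. Then $F=3D-3\sigma$, so
\begin{equation}
\sigma\le D~.
\label{first}
\end{equation}

2. Put the origin at the centre of the triangle, so that
$\vec q_j=\vec r_j/\sqrt3$ with unit vectors $\vec r_j$. Let $\vec t_j$ be
$\vec r_j$ rotated by $+90^\circ$. Take
\begin{equation}
c_j=(\alpha,\ \vec r_j+iy\,\vec t_j)
\end{equation}
with real $\alpha$ and $y$. The transverse polarizations sum to zero, as
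required. By Eq.(\ref{fwd}), each of the three diagonal terms of $F$ equals
\begin{equation}
D\alpha^2+(\Pi-D)(1+y^2)+ky~.
\label{diag}
\end{equation}
For an off-diagonal term let $\vec\Delta=\vec q_j-\vec q_i$, and let
$\eta\cdot120^\circ$, with $\eta=\pm1$, be the angle from $\vec r_i$ to
$\vec r_j$. Then
\begin{align}
&e=-e'=\tfrac12(\sqrt3+i\eta y)~,\qquad
\vec\epsilon_j\wedge\vec\Delta=\vec\epsilon_i^{\;*}\wedge\vec\Delta
=\tfrac12(\eta-i\sqrt3\,y)~,\nonumber\\
&\vec\epsilon_i^{\;*}\!\cdot\vec\epsilon_j=-\tfrac12(1+y^2)-i\sqrt3\,\eta y~.
\end{align}
Terms odd in $\eta$ cancel between the pairs $(i,j)$ and $(j,i)$. By
Eq.(\ref{off}), each of the six off-diagonal terms therefore contributes
\begin{equation}
\sigma\alpha^2+\sqrt3\,\alpha\Big(u-\frac{ky}2\Big)+\frac u2(3-y^2)
-\frac12(\Pi+u-2\sigma)(1+y^2)~.
\label{offd}
\end{equation}
In the sum the scheme-dependent quantity $\Pi$ cancels, and
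\begin{equation}
\frac F3=(D+2\sigma)\alpha^2+(2\sigma-D)(1+y^2)+ky\,(1-\sqrt3\,\alpha)
+2u\,(\sqrt3\,\alpha+1-y^2)\;\ge\;0~.
\label{second}
\end{equation}

\medskip
The choice $\sqrt3\,\alpha=y^2-1$ removes $u$. The coefficient of $\sigma$ is
positive, so by Eq.(\ref{first}) we may replace $\sigma$ by $D$. This leaves
\begin{equation}
D\,(y^4-y^2+2)+k\,y\,(2-y^2)\;\ge\;0\qquad\mbox{for all real }y~.
\end{equation}
The value $y=-7/9$, which is close to the optimum, gives
\begin{equation}
\boxed{\;D(Q^2)\;\ge\;\frac{7119}{11554}\,k\;}
\label{result}
\end{equation}
The scale $Q$ was arbitrary and $k=1$. This proves Eq.(\ref{main}) under
assumptions (A)--(C). No expansion in the coupling or in the $\beta$-function
has been used.

\section{The Crewther inequality in the conformal window}

At a fixed point, conformal symmetry fixes the three-point function for all
momenta up to a few constants. Positivity can then be used in full, and
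assumption (C) is not needed.

In four dimensions the conformal three-point function of conserved non-abelian
currents has two parity-even structures and one parity-odd structure
\cite{conf}. They can be realized by free fields in the fundamental flavour
representation:
\begin{equation}
\Gamma=n_+\Gamma_++n_-\Gamma_-+n_0\Gamma_0~.
\label{free}
\end{equation}
Here $\Gamma_+$, $\Gamma_-$ and $\Gamma_0$ are the one-loop triangles of a
left-handed fermion, a right-handed fermion and a complex scalar. Each is
normalized to $D=1$. The two parts of Eq.(\ref{ward}) give
\begin{equation}
D=n_++n_-+n_0~,\qquad k=n_+-n_-=1~.
\label{nn}
\end{equation}

The coefficient of the current in the product of two currents is the
three-point function divided by $D$. In the three free theories the polarized
sum rule has the coefficients $1,-1,0$. The unpolarized one, which measures the
structure function $F_1$, has the coefficients $1,1,0$. Hence
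\begin{equation}
C_{Bjp}=\frac{n_+-n_-}{D}~,\qquad C_{Bju}=\frac{n_++n_-}{D}~.
\label{cc}
\end{equation}
The first of these equations is the Crewther relation.

We now follow the conformal collider argument of Ref.\cite{HM}. There it is
applied to the energy flux, since a charge flux is not positive in general. In
the planar limit Eq.(\ref{pos}) supplies the missing positivity.

A conformal transformation maps the null plane to future null infinity, and it
maps the family of states created by $J_{12}$ to itself. The flux of
${\cal Q}_{11}-{\cal Q}_{33}$ in any direction is therefore non-negative in
these states. Take a source at rest with spin projection $m$ on the direction of
observation. The flux is linear in $\Gamma$, so it can be evaluated term by term
in Eq.(\ref{free}).

In each free theory the source decays into two back-to-back particles. Angular
momentum conservation allows the particle of flavour 1 to reach the detector
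only for $m=-1$ in $\Gamma_+$, for $m=+1$ in $\Gamma_-$, and for $m=0$ in
$\Gamma_0$. In each allowed case the flux is strictly positive. The three
choices of $m$ thus give
\begin{equation}
n_+\ge0~,\qquad n_-\ge0~,\qquad n_0\ge0~.
\end{equation}
Together with Eqs.(\ref{nn}) and (\ref{cc}) this yields
\begin{equation}
D-1=2n_-+n_0\ge0~,\qquad
C_{Bju}-C_{Bjp}=\frac{2n_-}D\ge0~,\qquad
1-C_{Bju}=\frac{n_0}D\ge0~,
\end{equation}
which proves Eq.(\ref{sharp}). Free quarks saturate all three inequalities.
Conversely, $D=1$ only if the three-point function is that of free quarks.

At an infrared fixed point $D$ is the ratio of the infrared and ultraviolet
flavour central charges. In planar QCD this charge therefore cannot decrease
along a flow into the conformal window. An increase was found in supersymmetric
gauge theories in Ref.\cite{AFGJ}, where exact formulae are available. The
inequality $D\ge k$ is also a four-dimensional planar counterpart of the linear
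bound that holds in two dimensions \cite{LMSS}.

\section{The Crewther inequalities and the known results}

{\bf Free quarks.} This case tests assumption (C), the normalization of $k$ and
the relative signs in Eqs.(\ref{fwd}) and (\ref{off}). Let $z=1-\bar z$ be the
momentum fraction of the quark, $\vec\kappa$ the relative transverse momentum,
and $\vec\epsilon_\pm=(1,\pm i)/\sqrt2$. The states $R|c\rangle$ have the wave
functions
\begin{equation}
(\psi_0,\ \psi_+,\ \psi_-)=
\frac{(z\bar z,\ \ \bar z\,\vec\epsilon_+\!\cdot\vec\kappa,\ \
-z\,\vec\epsilon_-\!\cdot\vec\kappa)}{\vec\kappa^2+z\bar z}~,
\end{equation}
and the sum in Eq.(\ref{rep}) is
\begin{equation}
G_{\lambda'\lambda}=\frac6\pi\int dz\,d^2\kappa\;
\psi^*_{\lambda'}(z,\vec\kappa+\bar z\vec\Delta)\,\psi_\lambda(z,\vec\kappa)~.
\end{equation}
One Feynman parameter $t$ reduces it to integrals over the simplex
$(x_1,x_2,x_3)=(z,\,t\bar z,\,(1-t)\bar z)$ of the form
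\begin{equation}
\langle f\rangle=\int\frac{dx_1dx_2\;f}{x_1x_2+x_2x_3+x_3x_1}~.
\end{equation}
By symmetry $\langle x_1x_2\rangle=1/6$ and
$12\langle x_1^2x_2\rangle=1-6P$, where $P=\langle x_1x_2x_3\rangle$. At
$\vec\Delta^2=1$ we obtain
\begin{equation}
G_{00}=1-6P~,\qquad
G_{0\pm}=\big(-3P\mp\tfrac12\big)\,\vec\epsilon_\pm\!\cdot\vec\Delta~,\qquad
G_{-+}=6P\,(\vec\epsilon_+\!\cdot\vec\Delta)^2~.
\end{equation}
After an integration by parts in $z$ we also find
\begin{equation}
\big(G_{++}-G_{--}\big)(0)-\big(G_{++}-G_{--}\big)(\vec\Delta)
=6\langle x_2x_3\rangle=1~.
\end{equation}
All five results agree with Eqs.(\ref{fwd}) and (\ref{off}) for $k=1$,
$\sigma=1-6P$ and $u=-3P$.

\medskip\noindent
{\bf Weak coupling.} To first order $D=1+\frac34C_Fa_s$,
$C_{Bjp}=1-\frac34C_Fa_s$ and $C_{Bju}=1-\frac12C_Fa_s$ \cite{BK,BBDM}. Hence
$n_-=\frac18C_Fa_s$ and $n_0=\frac12C_Fa_s$, and both are positive.

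\medskip\noindent
{\bf Strong coupling.} The argument of Sec.5 also applies to planar
supersymmetric QCD. In its conformal window $3N_c/2<n_f<3N_c$ the exact central
charge \cite{AFGJ,LMSS} reads $D=9N_c/(2n_f)$ in our normalization.
Superconformal symmetry allows only one $f^{abc}$ structure \cite{Osb}, so
$n_0=D/3$, as for a free chiral multiplet. Then
\begin{equation}
n_-=\frac12\Big(\frac{3N_c}{n_f}-1\Big)~.
\end{equation}
This is positive throughout the window, and it vanishes exactly where asymptotic
freedom is lost.

\medskip\noindent
{\bf The confining phase.} For fixed $n_f$ the spectral function is a sum over
narrow mesons, and Eq.(\ref{result}) becomes
\begin{equation}
\frac{f_\pi^2}{Q^2}+\sum_{V,A}\frac{F_j^2\,Q^2}{(m_j^2+Q^2)^2}
\;\ge\;0.616\,\frac{N_c}{12\pi^2}\qquad\mbox{for all }Q^2>0~.
\label{mesons}
\end{equation}
The sum runs over the isovector vector and axial-vector mesons. The decay
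constants are in the convention where the physical $f_\pi$ is 92 MeV.

As $Q^2\to0$, Eq.(\ref{mesons}) requires a massless state, which is the
conclusion of anomaly matching. As $Q^2\to\infty$ it follows from asymptotic
freedom. Its new content lies at intermediate scales, where neither argument
applies: as the pion term decreases, the massive mesons must make up the
difference.

\section{Is there a sharp inequality away from the conformal limit?}

We have not shown that the constant in Eq.(\ref{main}) is optimal. The step
$\sigma\le D$ is not saturated by free quarks, and we have used only the forward
and symmetric configurations of momenta. Equation (\ref{F}) holds for any set of
points, and it extends directly to sources of different virtualities. The
resulting conditions may raise the constant. Free quarks show that it cannot be
raised above 1. Whether $D(Q^2)\ge1$ holds at every scale remains open.

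Our bounds also do not determine the series $r(a_s)$ in Eq.(\ref{cbk}). Away
from a fixed point they constrain the Adler function alone.

Finally, the limit of large $N_c$ entered only through the neglect of the last
term of Eq.(\ref{comm}). In perturbation theory the corresponding non-singlet
antiquark contribution begins at order $a_s^2$, with the non-planar colour
factor $C_F(C_F-C_A/2)$. It is the contribution that distinguishes the Gottfried
sum rule from the Adler sum rule \cite{BKM}. We have no non-perturbative bound on
it at $N_c=3$. Such a bound would turn Eq.(\ref{F}) into an inequality for real
QCD.

\begin{thebibliography}{99}
\bibitem{Crew} R.J. Crewther, Phys. Rev. Lett. {\bf 28}, 1421 (1972).
\bibitem{BK} D.J. Broadhurst and A.L. Kataev, Phys. Lett. B {\bf 315}, 179 (1993).
\bibitem{GK} G.T. Gabadadze and A.L. Kataev, JETP Lett. {\bf 61}, 448 (1995).
\bibitem{Kat} A.L. Kataev, {\em The generalized Crewther relation: the peculiar
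aspects of the analytical perturbative QCD calculations}, preprint INR-0926/96
(1996).
\bibitem{proof} R.J. Crewther, Phys. Lett. B {\bf 397}, 137 (1997);
V.M. Braun, G.P. Korchemsky and D. M\"uller, Prog. Part. Nucl. Phys. {\bf 51},
311 (2003).
\bibitem{BCK} P.A. Baikov, K.G. Chetyrkin and J.H. K\"uhn, Phys. Rev. Lett.
{\bf 104}, 132004 (2010).
\bibitem{match} G. 't Hooft, in {\em Recent Developments in Gauge Theories}
(Plenum, 1980); S. Coleman and B. Grossman, Nucl. Phys. B {\bf 203}, 205 (1982).
\bibitem{West} G.B. West, {\em Theorems and bounds relating to the two photon
decay of the pion}, SLAC-PUB-1210 (1973).
\bibitem{boot} J. Albert and L. Rastelli, arXiv:2307.01246;
T. Ma, A. Pomarol and F. Sciotti, arXiv:2307.04729;
C. Cheung, J. Jeong, P. Ko, A. Pomarol, G.N. Remmen and F. Sciotti,
arXiv:2605.21582.
\bibitem{AKR} J. Albert, D. Kosva and L. Rastelli, arXiv:2606.19420.
\bibitem{LMSS} Y.-H. Lin, D. Meltzer, S.-H. Shao and A. Stergiou,
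arXiv:1909.11676.
\bibitem{abel} {\em Bounds on Abelian Currents in 4d CFTs}, arXiv:2512.20710.
\bibitem{AB} S.L. Adler and W.A. Bardeen, Phys. Rev. {\bf 182}, 1517 (1969).
\bibitem{VW} C. Vafa and E. Witten, Nucl. Phys. B {\bf 234}, 173 (1984).
\bibitem{CG} W. Celmaster and R.J. Gonsalves, Phys. Rev. D {\bf 20}, 1420 (1979);
J.S. Ball and T.-W. Chiu, Phys. Rev. D {\bf 22}, 2550 (1980).
\bibitem{Vain} A. Vainshtein, hep-ph/0212231;
M. Knecht, S. Peris, M. Perrottet and E. de Rafael, hep-ph/0311100.
\bibitem{DG} R. Dashen and M. Gell-Mann, Phys. Rev. Lett. {\bf 17}, 340 (1966);
S.L. Adler, Phys. Rev. {\bf 143}, 1144 (1966).
\bibitem{planar} G. 't Hooft, Nucl. Phys. B {\bf 72}, 461 (1974);
G. Veneziano, Nucl. Phys. B {\bf 117}, 519 (1976);
E. Witten, Nucl. Phys. B {\bf 160}, 57 (1979).
\bibitem{CS} C. C\'ordova and S.-H. Shao, arXiv:1810.05706;
M. Kolo\u{g}lu, P. Kravchuk, D. Simmons-Duffin and A. Zhiboedov,
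arXiv:1904.05905.
\bibitem{CDO} S.-J. Chang, R. Dashen and L. O'Raifeartaigh, Phys. Rev.
{\bf 182}, 1805 (1969).
\bibitem{Soper} D.E. Soper, Phys. Rev. D {\bf 15}, 1141 (1977);
M. Burkardt, Phys. Rev. D {\bf 62}, 071503 (2000).
\bibitem{conf} E.J. Schreier, Phys. Rev. D {\bf 3}, 980 (1971);
H. Osborn and A. Petkou, Ann. Phys. {\bf 231}, 311 (1994);
J. Erdmenger and H. Osborn, Nucl. Phys. B {\bf 483}, 431 (1997).
\bibitem{HM} D.M. Hofman and J. Maldacena, JHEP {\bf 05}, 012 (2008).
\bibitem{AFGJ} D. Anselmi, D.Z. Freedman, M.T. Grisaru and A.A. Johansen,
Nucl. Phys. B {\bf 526}, 543 (1998).
\bibitem{BBDM} W.A. Bardeen, A.J. Buras, D.W. Duke and T. Muta, Phys. Rev. D
{\bf 18}, 3998 (1978).
\bibitem{Osb} H. Osborn, Ann. Phys. {\bf 272}, 243 (1999).
\bibitem{BKM} D.J. Broadhurst, A.L. Kataev and C.J. Maxwell, hep-ph/0403037.
\end{thebibliography}

\end{document}
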